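\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\eqZ}[1][k]{\equiv^{\Z}_{#1}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title{Cohomological $k$-Equivalence Needs Superpolylogarithmic Width\\[0.5em]
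\large A lower bound for graphs of degree three, from stable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohomological $k$-equivalence $\eqZ$ combines the Weisfeiler--Leman method with linear equations over the integers. Gkantzounis recently proved that no fixed $k$ makes it a complete isomorphism test. His graphs have size doubly exponential in $k$. This left open whether polylogarithmic width suffices, which would make the test a quasi-polynomial algorithm for graph isomorphism. We prove that it does not. For every $k$ there are graphs $A_k\not\cong B_k$ of maximum degree three, with $2^{O(\log^3k)}$ vertices, such that $A_k\eqZ B_k$. On $n$-vertex graphs the test therefore needs width $2^{\Omega((\log n)^{1/3})}$, even on a class where isomorphism is decidable in polynomial time.

The obstruction to an isomorphism is a class in mod~$2$ K-theory on a torus of dimension $O(\log k)$. It factors through about $\log_2k$ copies of Adams's self-map of a Moore space, each of which vanishes on integral chains up to homotopy. We show that every such factor doubles the width at which the obstruction remains invisible to integer linear algebra. A second construction turns the obstruction into a pair of small graphs, by a tower of affine bundles over $\F_2$ of low local rank.
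\end{abstract}

\section{Introduction}

Cohomological $k$-equivalence $\eqZ$, defined by \'O~Conghaile~\cite{OC22}, maintains a family of partial isomorphisms on at most $k$ vertices. A member is discarded if it fails in the bijective pebble game, or if it cannot be completed to a compatible system of integer combinations of the remaining members. The test takes time $n^{O(k)}$ and uses no theory of permutation groups. At a fixed width it distinguishes the Cai--F\"urer--Immerman structures~\cite{CFI92} over ordered base graphs, including the variants over $\Z/2^i$ that defeat rank logic~\cite{Lic23}; see~\cite[Theorem~12]{OC22}.

Gkantzounis~\cite{Gka26} has shown that no fixed width decides isomorphism of all graphs. His pairs have $2^{\Theta(4^k)}$ vertices, so they give the lower bound $\Omega(\log\log n)$ on the width. He proves that his construction cannot do better, and asks for pairs of polynomial size.

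For the isomorphism problem, the decisive threshold is polylogarithmic width. Babai's algorithm runs in quasi-polynomial time~\cite{Bab16}, and a recent preprint announces the bound $n^{O(\log n)}$~\cite{HJ26}. If width $(\log n)^{O(1)}$ were enough, the cohomological test would be an elementary replacement for Babai's algorithm. We rule this out.

\begin{theorem}[Main result]\label{thm:main}
There is a constant $C$ such that for every $k\ge2$ there are simple undirected graphs $A_k$, $B_k$ of maximum degree three, with at most $2^{C(\log k)^3}$ vertices, such that
\[
A_k\not\cong B_k\qquad\text{and}\qquad A_k\eqZ[k']B_k\quad\text{for all }1\le k'\le k .
\]
\end{theorem}

\begin{corollary}\label{cor:width}
There is $c>0$ such that for every sufficiently large $n$ there are two non-isomorphic graphs with $n$ vertices and maximum degree three that $\eqZ$ does not distinguish for any $k\le2^{c(\log n)^{1/3}}$.
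\end{corollary}

At width $k$ the test inspects all $k$-element sets of vertices. Hence no choice of width makes it both correct and quasi-polynomial. This holds already for maximum degree three, where Luks's algorithm runs in polynomial time~\cite{Luk82}. Our pairs have quasi-polynomial size; whether polynomial size is possible remains open.

\paragraph{Idea of the proof.}
We start from a map $\theta$ from a finely triangulated torus to a space $K$ that represents mod~$2$ K-theory. The map is not null-homotopic. The proof has two independent halves.

The first half encodes null-homotopies by isomorphisms. We kill the homotopy groups of $K$ one at a time, and record each step by an affine bundle over $\F_2$. A null-homotopy of $\theta$ over part of the torus gives an isomorphism between the corresponding parts of two graphs, whereas an isomorphism of the whole graphs would force $\theta$ to be null-homotopic. In dimension $D$ the obvious bundles have fibres of size doubly exponential in $D$. A subdivision lemma (Lemma~\ref{lem:thin}) brings this down to $2^D$.

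The second half constructs a compatible family of integer combinations of local null-homotopies. Call a map a \emph{ghost} if it is null-homotopic on reduced integral chains. A ghost can be deformed by local signed random choices until its value on any one small set is trivial. Distant choices are independent, so an observer sees something only at places that have another observed place nearby. Thus $2j+1$ observations after the deformation reveal no more than $j$ slightly larger observations before it (Lemma~\ref{lem:double}). A composite of $s$ ghosts is therefore invisible at $2^s-1$ places. A theorem of Adams provides an essential composite of $s$ ghosts in dimension $O(s)$, so the dimension is only logarithmic in the width.

Section~\ref{sec:param} fixes the parameters and the topological input, and Section~\ref{sec:cert} gives a sufficient condition for $\eqZ$. Sections~\ref{sec:pair} and~\ref{sec:local} contain the first half of the proof, and Sections~\ref{sec:ext} and~\ref{sec:double} the second. Section~\ref{sec:graphs} passes to graphs of degree three and counts the vertices. Section~\ref{sec:disc} ends with comments and open questions.

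\paragraph{Relation to earlier work.}
Berkholz and Grohe~\cite{BG17} proved a linear lower bound for the integer relaxation of isomorphism, and Lichter and Pago~\cite{LP25} adapted their method to several relaxations of constraint satisfaction problems. These examples do not survive the cohomological test, which may fix a partial solution before it solves the integer system; see~\cite{LP25} and~\cite[Section~11]{Gka26}. The linear lower bounds known for cohomological $k$-consistency~\cite{LP25,CN25,CGP26} concern NP-hard constraint problems or promise problems such as approximate colouring, and they do not give pairs of equivalent graphs. The integer solutions in~\cite{BG17,LP25,Gka26} come from rational solutions for two different primes by B\'ezout's identity. We use only the prime $2$ and construct the integer coefficients directly.

Our towers can be viewed as a nonlinear relative of Lichter's structures over $\Z/2^i$~\cite{Lic23}. The idea that each ghost should double a filtration comes from homotopy theory. Kuhn~\cite{Kuh18}, extending results of Lannes and Zarati, proved that Adams filtration $s$ forces the Hurewicz image in an infinite loop space into the $2^s$-th power of the augmentation ideal. Approximating a mapping space by observations at boundedly many places is the idea of the towers of Weiss~\cite{Wei99} and Arone~\cite{Aro99}. None of these results is used below: we need exact identities between finite sums, at a controlled scale, and we prove them directly. The product formula in Lemma~\ref{lem:glue} is the usual cluster expansion. Apart from textbook algebraic topology~\cite{Hat02,May67}, the proof of Theorem~\ref{thm:main} relies only on the theorem of Adams stated in the next section.

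\section{Parameters and notation}\label{sec:param}

A \emph{measure} on a set $E$ is a finite integer combination of symbols $[e]$, $e\in E$, whose coefficients add up to one. Negative coefficients are allowed. Measures can be pushed forward along maps and multiplied by $\otimes$. The push-forward along a restriction map is a \emph{marginal}, and is written with a subscript. A family of measures is \emph{compatible} if restriction maps carry its members to one another. Base points, and constant maps to them, are denoted by $*$.

\paragraph{The topological input.}
A pointed map $h:M\to M'$ is a \emph{ghost} if the induced map $C_*(M,*;\Z)\to C_*(M',*;\Z)$ of singular chain complexes is chain homotopic to zero. Let $M(j)=S^j\cup_2e^{j+1}$ be the mod~$2$ Moore space. We use the following theorem of Adams~\cite[Section~12]{Ada66}.
\begin{quote}
\emph{For some odd $j_0\ge3$ there is a pointed map $M(j_0+8)\to M(j_0)$ that induces an isomorphism in complex K-theory.}
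\end{quote}
Given $k$, we put
\[
s=\lceil\log_2(2k+1)\rceil,\qquad D=j_0+1+8s,\qquad \ell=D/2,\qquad M_i=M\bigl(j_0+8(s-i)\bigr)\quad(0\le i\le s).
\]
Let $h_i:M_{i-1}\to M_i$ be the appropriate suspension of Adams's map. The reduced chains of $M(j)$ are chain equivalent to a complex concentrated in degrees $j$ and $j+1$. Hence every $h_i$ is a ghost.

Let $K$ be the base-point component of a space representing $K^0(-;\Z/2)$. For $j\ge1$, the group $\pi_j(K)=\widetilde K^0(S^j;\Z/2)$ is $\Z/2$ if $j$ is even and zero if $j$ is odd. In particular the loop space $\Omega K$ is path-connected. For even $j$, the cofibre sequence of $M(j)$ shows that restriction
\[
\widetilde K^0(M(j);\Z/2)\longrightarrow\widetilde K^0(S^j;\Z/2)
\]
is an isomorphism. Let $\omega:M_s\to\Omega K$ be adjoint to a map representing the nonzero element of $\widetilde K^0(\Sigma M_s;\Z/2)$. The maps $\Sigma h_i$ induce isomorphisms in K-theory, and hence in mod~$2$ K-theory. Consequently the restriction of $\omega h_s\cdots h_1$ to the bottom sphere $S^{D-1}\subseteq M_0$ is adjoint to the nonzero element of $\pi_D(K)$.

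Let $\T=(\R/\Z)^{D-1}$, and let $f_0:\T\to S^{D-1}\subseteq M_0$ have degree one. A \emph{twist} is a map $f:\T\to\Omega K$ homotopic to $\omega h_s\cdots h_1f_0$. Put
\[
X=\T\times\R/2\Z,\qquad W=\T\times[0,1]\subseteq X .
\]
Both spaces carry the maximum metric, and we call the last coordinate $t$. A twist $f$ defines a map $\theta:X\to K$ by
\[
\theta|_W=*,\qquad \theta(z,1+\tau)=f(z)(\tau)\quad(0\le\tau\le1).
\]
Up to homotopy, $\theta$ is a map $X\to S^D$ of degree $\pm1$ followed by the generator of $\pi_D(K)$. This has two consequences.
\begin{itemize}
\item[($\theta$1)] The map $\theta$ is not null-homotopic. Indeed, the top cell of a torus splits off after one suspension, so $X\to S^D$ is injective on $\widetilde K^0(-;\Z/2)$.
\item[($\theta$2)] It is null-homotopic on the complement of any open $D$-simplex of a triangulation of $X$, since that complement has the homotopy type of a $(D-1)$-dimensional complex.
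\end{itemize}
Sections~\ref{sec:pair} and~\ref{sec:local} apply to every twist. The particular one that we need is chosen in Proposition~\ref{prop:measure}.

\paragraph{Scales.}
Put
\[
n_1=13\cdot2^s,\qquad n_{i+1}=18(D+2)n_i,\qquad \rho_i=\frac1{2(D+2)n_i},\qquad N=\frac{2k}{\rho_s}.
\]
Thus $9/n_{i+1}=\rho_i$ and $\log N=O(s\log s)$. For $n\ge3$, the \emph{standard triangulation of mesh $1/n$} of $X$ or $W$ cuts every cube of the $1/n$-grid into $D!$ simplices, according to the order of the coordinates. It is a simplicial complex. The vertices of each simplex are ordered coordinatewise, compatibly with faces.

We give $X$ the standard triangulation of mesh $1/N$. A \emph{box} is a product of $D$ arcs, each a nonempty union of consecutive grid edges. Its \emph{size} is the largest number of edges in one of these arcs. Let $\cB$ be the family of unions of pairwise disjoint boxes of total size at most $2k$. It has the following properties.
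\begin{itemize}
\item[(B1)] Any $2k$ simplices lie in a member of $\cB$. To see this, cover each by a grid cube, and repeatedly replace two intersecting boxes by the smallest box containing both. The total size never increases.
\item[(B2)] A member of $\cB$ has at most $2k$ components. Each is contractible and has diameter at most $\rho_s$.
\item[(B3)] For any two members of $\cB$, some $D$-simplex is disjoint from both. This follows from $N>16k$ by projecting to the first coordinate.
\end{itemize}

\section{A certificate for cohomological equivalence}\label{sec:cert}

We use~\cite[Definition~6]{OC22}, in the form explained in~\cite[Section~3]{Gka26}. Let $\cS$ be a family of partial isomorphisms from a graph $A$ to a graph $B$, each defined on at most $k$ vertices, and assume that $\cS$ is closed under restriction. Write $\cS(V)$ for its members with domain $V$. Two conditions are imposed on $g\in\cS(C)$.
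\begin{enumerate}[label=(\arabic*)]
\item There are compatible measures $r_V$ on $\cS(V)$, for all sets $V$ of at most $k$ vertices, with $r_C=[g]$. The same holds for $g^{-1}$ in the family of inverses.
\item If $|C|<k$, there is a bijection $\beta$ between the vertex sets that extends $g$ and satisfies $g\cup\{a\mapsto\beta(a)\}\in\cS$ for every vertex $a$.
\end{enumerate}
The test deletes partial isomorphisms that violate these conditions until none is left to delete. Both conditions persist when $\cS$ is enlarged. So $A\eqZ B$ holds precisely if there is a nonempty $\cS$ all of whose members satisfy (1) and~(2).

Suppose that every vertex of $A$ and $B$ is assigned a simplex of $X$, its \emph{carrier}. For a subcomplex $U$, let $A[U]$ be the subgraph induced by the vertices with carrier in $U$. An \emph{isomorphism over $U$} is an isomorphism $A[U]\to B[U]$ that preserves carriers.

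\begin{lemma}\label{lem:cert}
Let $\cG$ be a group of carrier-preserving automorphisms of $B$. Let $\cH(U)$, for the subcomplexes $U$ of $X$, be a presheaf of sets. Suppose that every $H\in\cH(U)$ determines an isomorphism $\iota(H)$ over $U$, compatibly with restriction, and that the following hold.
\begin{itemize}
\item[\textup{(C1)}] For $U,U'\in\cB$, $H\in\cH(U)$ and $H'\in\cH(U')$, some $\alpha\in\cG$ satisfies $\alpha\,\iota(H)=\iota(H')$ on $A[U\cap U']$.
\item[\textup{(C2)}] There are compatible measures $\nu_U$ on $\cH(U)$, where $U$ ranges over the subcomplexes of members of $\cB$.
\end{itemize}
Then $A\eqZ[k']B$ for all $1\le k'\le k$.
\end{lemma}

\begin{proof}
For $|C|\le k'$, let $\cS(C)$ consist of the maps $\alpha\,\iota(H)|_C$, where $\alpha\in\cG$, $H\in\cH(U)$, and $U\in\cB$ contains the carriers of $C$. This family is closed under restriction. By (B1) and (C2) the set $\cS(C)$ is nonempty, and by (C1) it is a single $\cG$-orbit. Fix $g\in\cS(C)$. For each $g'\in\cS(C)$ choose $\alpha_{g'}\in\cG$ with $\alpha_{g'}g'=g$. Suppose that $U$ contains the carriers of $C$, and that $H\in\cH(U)$ is a restriction from a member of $\cB$. Then
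\[
\varphi_H=\alpha_{\iota(H)|_C}\;\iota(H)
\]
is an isomorphism over $U$ that extends $g$. Its restrictions to at most $k'$ vertices lie in $\cS$, and $H\mapsto\varphi_H$ commutes with restriction.

Let $V$ be a set of at most $k'$ vertices of $A$, and let $U_V$ be the subcomplex generated by the carriers of $C\cup V$. By (B1) it lies in a member of $\cB$. By compatibility, every $H$ in the support of $\nu_{U_V}$ is a restriction from that member. The measures
\[
r_V=\sum_H\nu_{U_V}(H)\,[\varphi_H|_V]
\]
are compatible, and $r_C=[g]$. For sets $V$ of vertices of $B$ we use the same formula with $\varphi_H^{-1}$ in place of $\varphi_H$. This proves~(1).

Now let $|C|<k'$. For each simplex $\sigma$ choose $U\in\cB$ containing $\sigma$ and the carriers of $C$, and choose $H\in\cH(U)$. On the vertices with carrier $\sigma$, let $\beta$ agree with $\varphi_H$. The resulting bijection $\beta$ satisfies~(2).
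\end{proof}

\begin{remark}
Adding a linear programming condition to the test would not help. For fixed $g$ and $V$, the maps $\alpha\,\iota(H)$ on $A[U_V]$ that extend $g$, with $H$ a restriction from a member of $\cB$, form one orbit of the pointwise stabiliser of $g(C)$ in $\cG$. The uniform distributions on these orbits are compatible. They give nonnegative rational extensions of $g$ whose supports contain those of the integer extensions.
\end{remark}

\section{The pair of complexes}\label{sec:pair}

A \emph{complex} is a finite simplicial set in which every nondegenerate simplex is embedded. These simplices are its \emph{cells}, and a map is \emph{nondegenerate} if it sends cells to cells. Cochains are normalised and have coefficients in $\F_2$, so they are functions on cells. We write $C^d$ for cochains and $Z^d$ for cocycles. For an $n$-cell $\sigma$ we identify $C^d(\sigma)$ with $C^d(\Delta^n)$.

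\paragraph{A subdivision.}
We define complexes $R_n$ and maps $\pi:R_n\to\Delta^n$, starting from $R_0=\Delta^0$. Let $\partial R_n$ be obtained from $\partial\Delta^n$ by replacing every $m$-cell by $R_m$. Put
\[
R_n=\bigl(\partial R_n\times[0,2^n]\bigr)\cup\operatorname{cone}\bigl(\partial R_n\times\{2^n\}\bigr).
\]
Here $[0,2^n]$ is a directed path with $2^n$ edges, the apex is the last vertex of every cell containing it, and $\partial R_n$ is identified with $\partial R_n\times\{0\}$. The map $\pi$ sends a vertex $(v,j)$ to $\pi(v)$, and the apex to the last vertex of $\Delta^n$. The complex $R_n$ is contractible and has dimension $n$. Each step multiplies the number of cells by $2^{O(n)}$, so $R_n$ has $2^{O(n^2)}$ cells.

For a complex $Y$, let $Y'$ be obtained by replacing every $n$-cell by $R_n$. Each cell $y$ of $Y'$ has a \emph{carrier} $\sigma(y)$, the smallest cell of $Y$ whose replacement contains it. The map $\pi:Y'\to Y$ is a homotopy equivalence, by induction on the cells. The construction is functorial for nondegenerate maps.

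The space of $d$-cocycles on $\Delta^n$ can have dimension exponential in $n$. After subdivision, these cocycles can be altered by coboundaries so that each cell sees only $n$ dimensions.

\begin{lemma}[Low local rank]\label{lem:thin}
Let $d\ge1$. There are linear maps $\gamma:C^d(\Delta^n)\to C^{d-1}(R_n)$, for $n\ge0$, that commute with restriction to faces and have the following property. If $\psi=\pi^*+\delta\gamma$, then for every cell $y$ of $R_n$,
\[
\dim\{\psi(v)|_y:v\in Z^d(\Delta^n)\}\le n .
\]
\end{lemma}

\begin{proof}
For $n=0$ there are no nonzero $d$-cochains. Let $n\ge1$. By induction $\gamma$ is defined on $\partial R_n$, where the dimension in question is at most $n-1$. Choose a basis $v_1,\dots,v_m$ of $Z^d(\Delta^n)$, so $m\le2^n$, and choose cochains $u_i$ with $\delta u_i=v_i$. On $\partial R_n$ put
\[
w_i=\pi^*u_i+\gamma(v_i),\qquad\text{so that}\qquad\delta w_i=\psi(v_i).
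\]
Let $\tilde w_i\in C^{d-1}(R_n)$ be the pullback of $w_i$ on the cells of $\partial R_n\times[0,i-1]$, and zero on all other cells. Define $\gamma(v_i)=\pi^*u_i+\tilde w_i$. This agrees with the given values on $\partial R_n$, and $\psi(v_i)=\delta\tilde w_i$. For each $(d-1)$-cell $y$ outside $\partial R_n$ we have now defined a linear form $v\mapsto\gamma(v)(y)$ on $Z^d(\Delta^n)$. Extend it arbitrarily to $C^d(\Delta^n)$.

All $\tilde w_i$ vanish on the cone. Let $y$ be a cell of $\partial R_n\times[j-1,j]$. For $i<j$ the cochain $\psi(v_i)$ vanishes on $y$. For $i>j$ it is pulled back from the projection of $y$ to $\partial R_n$, so these cochains span at most $n-1$ dimensions on $y$. The index $i=j$ adds at most one.
\end{proof}

Applied cell by cell, the lemma gives maps $\gamma:C^d(Y)\to C^{d-1}(Y')$ and $\psi:C^d(Y)\to C^d(Y')$ for every complex $Y$. They satisfy $\delta\psi=\pi^*\delta$.

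\paragraph{Killing the homotopy groups of $K$.}
Let $K_0=\Sing K$. Suppose that $K_i$ is a pointed $(2i+1)$-connected Kan complex with the same higher homotopy groups as $K$. Choose a cocycle $c_i\in Z^{2i+2}(K_i)$ representing the fundamental class. Define the $n$-simplices of $K_{i+1}$ to be the pairs
\[
(x,u),\qquad x\in(K_i)_n,\quad u\in C^{2i+1}(\Delta^n),\quad\delta u=x^*c_i ,
\]
with base point $(*,0)$. This is the standard model of the homotopy fibre of $c_i:K_i\to K(\F_2,2i+2)$; see~\cite{May67}. Since $\pi_{2i+3}(K)=0$, it is $(2i+3)$-connected, and the induction continues. In particular $K_\ell$ is $(D+1)$-connected. A map $Y\to K_{i+1}$ is the same as a map $\zeta:Y\to K_i$ together with a cochain whose coboundary is $\zeta^*c_i$.

\paragraph{One layer.}
Let $Y$ be a complex of dimension at most $D$, let $\zeta:Y\to K_i$ be a map, and put $d=2i+1$. For cells $\sigma$ of $Y$ and $y$ of $Y'$ define
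\[
\Sol(\sigma)=\{u\in C^d(\sigma):\delta u=\zeta^*c_i|_\sigma\},\qquad
L_y=\{\psi(u)|_y:u\in\Sol(\sigma(y))\}.
\]
The set $\Sol(\sigma)$ is a coset of $Z^d(\sigma)$, so Lemma~\ref{lem:thin} gives $1\le|L_y|\le2^D$. If $y_0$ is a face of $y$, restriction maps $L_y$ into $L_{y_0}$.

Let $Y^+$ be the complex whose cells are the pairs $(y,a)$ with $a\in L_y$, and whose faces are given by restriction. It has a nondegenerate projection $q:Y^+\to Y'$. It also has a tautological $d$-cochain $\mathbf a$, whose value on a $d$-cell $(y,a)$ is $a(y)$. We have $\delta\mathbf a=(\zeta\pi q)^*c_i$, and so we obtain a map
\[
\zeta^+=(\zeta\pi q,\mathbf a):Y^+\longrightarrow K_{i+1}.
\]

\paragraph{The two towers.}
Start with $X_0=X$ and a map $\zeta_0:X\to K_0$, and put $(X_{i+1},\zeta_{i+1})=(X_i^+,\zeta_i^+)$. Let $X^{(i)}$ be the $i$-fold subdivision of $X$. The projections $q$ give nondegenerate maps $X_i\to X^{(i)}$. Write $\bar X=X^{(\ell)}$, and let $p:X_\ell\to\bar X$ and $\bar\pi:\bar X\to X$ be the resulting maps. By induction, the projection of $\zeta_\ell$ to $K_0$ equals $\zeta_0\bar\pi p$.

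We denote $X_\ell$ by $P$ if $\zeta_0=*$, and by $Q$ if $\zeta_0=\theta$.

\begin{lemma}\label{lem:noniso}
No isomorphism $P\to Q$ commutes with the projections to $\bar X$.
\end{lemma}

\begin{proof}
If $\zeta$ is constant on a subcomplex of $Y$, then $0\in L_y$ for all cells $y$ of its subdivision, and $\zeta^+$ is constant on the cells $(y,0)$. By induction, $p:P\to\bar X$ has a section. An isomorphism as in the statement would give a section of $p:Q\to\bar X$. Composing it with $\zeta_\ell$, we would lift $\theta\bar\pi$ to $K_\ell$. Since $\bar X$ has dimension $D$, this lift is null-homotopic. But $\bar\pi$ is a homotopy equivalence, so this contradicts~($\theta$1).
\end{proof}

\paragraph{Addresses.}
To reduce the degree later, we attach a binary word to every cell. The cells of $X_0$ have the empty \emph{address}. The address of a cell $(y,a)$ of $X_{i+1}$ is the address of $\sigma(y)$, followed by the values of $a$ on the $(2i+1)$-dimensional faces of $y$ in lexicographic order. The image of $(y,a)$ in $X^{(i+1)}$ determines both the image of $\sigma(y)$ in $X^{(i)}$ and the position of $y$ inside $\sigma(y)$. By induction, distinct cells with the same image have distinct addresses of the same length. This length is at most $\ell\,2^{D+1}$.

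By iterating carriers, every cell of $\bar X$, and hence of $P$ and $Q$, has a carrier in $X$. For a subcomplex $U$ of $X$, let $P|U$ and $Q|U$ consist of the cells with carrier in $U$. These are the complexes obtained by running the construction on $U$. An isomorphism between two such complexes is \emph{admissible} if it commutes with $p$ and preserves, for any two cells with the same image under $p$, the length of the longest common prefix of their addresses. Composites and inverses of admissible isomorphisms are admissible.

\section{A family of local isomorphisms}\label{sec:local}

For a subcomplex $U$ of $X$, let $\cH(U)$ be the set of homotopies $U\times[0,1]\to K$ from $*$ to $\theta|_U$. These are the simplicial homotopies $U\times\Delta^1\to K_0$ with the same ends. They are also the sections over $U$ of the pullback along $\theta$ of the path fibration of $K$, whose fibre is $\Omega K$.

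\begin{lemma}\label{lem:lift}
Every $H\in\cH(U)$ determines an admissible isomorphism $\iota(H):P|U\to Q|U$, compatibly with restriction to subcomplexes of $U$.
\end{lemma}

\begin{proof}
We lift an isomorphism together with a homotopy through one layer. Suppose that we are given maps $\zeta:Y\to K_i$ and $\tilde\zeta:\tilde Y\to K_i$, an isomorphism $\varphi:Y\to\tilde Y$, and a homotopy $H:Y\times\Delta^1\to K_i$ from $\zeta$ to $\tilde\zeta\varphi$. Put $d=2i+1$ and $c=c_i$.

Pull $H^*c$ back to $Y\times\Delta^1\times\Delta^1$ along $\id\times\min$, and apply the prism operator in the last factor. That is, assign to each $d$-cell $y$ of $Y\times\Delta^1$ the sum of the values on the $(d+1)$-cells of $y\times\Delta^1$. The resulting cochain $e\in C^d(Y\times\Delta^1)$ satisfies
\[
\delta e=H^*c+\pr^*\zeta^*c,\qquad e|_{Y\times\{0\}}=0 .
\]
Let $w=e|_{Y\times\{1\}}$. Then $\delta w=\zeta^*c+(\tilde\zeta\varphi)^*c$, so translation by $w$ maps $\Sol(\sigma)$ onto $\Sol(\varphi\sigma)$. Hence
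\[
\varphi^+(y,a)=\bigl(\varphi'(y),\;a+\psi(w)|_y\bigr)
\]
is an isomorphism $Y^+\to\tilde Y^+$, where $\varphi':Y'\to\tilde Y'$ is induced by $\varphi$.

Let $\hat w\in C^{d-1}(Y^+\times\Delta^1)$ be $q^*\gamma(w)$ on the cells of $Y^+\times\{1\}$, and zero on all other cells. Put
\[
b=\pr^*\mathbf a+(\pi q\times\id)^*e+\delta\hat w .
\]
Then $\delta b=(\pi q\times\id)^*H^*c$. The restriction of $b$ to the end $0$ is $\mathbf a$. Its restriction to the end $1$ is $\mathbf a+q^*\psi(w)$, which is the pullback along $\varphi^+$ of the tautological cochain of $\tilde Y^+$. Therefore
\[
H^+=\bigl(H\circ(\pi q\times\id),\,b\bigr):Y^+\times\Delta^1\longrightarrow K_{i+1}
\]
is a homotopy from $\zeta^+$ to $\tilde\zeta^+\varphi^+$. All these formulas commute with restriction to subcomplexes of $Y$.

Starting from $\id_U$ and $H$, we perform this step $\ell$ times and obtain $\iota(H)$. It commutes with $p$. For the addresses, consider two cells $(y_1,a_1)$ and $(y_2,a_2)$ of $X_{i+1}$ with the same image in $X^{(i+1)}$. If $\sigma(y_1)\ne\sigma(y_2)$, their longest common prefix is that of these two carriers, and its length is preserved by induction. Otherwise $y_1=y_2$, and $\varphi^+$ adds the same cochain to $a_1$ and $a_2$, which again preserves the length.
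\end{proof}

Let $\cG$ be the group of admissible automorphisms of $Q$.

\begin{lemma}\label{lem:orbit}
For $U,U'\in\cB$, $H\in\cH(U)$ and $H'\in\cH(U')$, some $\alpha\in\cG$ satisfies $\alpha\,\iota(H)=\iota(H')$ on $P|(U\cap U')$.
\end{lemma}

\begin{proof}
By (B3) there is a $D$-simplex $\sigma$ disjoint from $U\cup U'$. Let $X^\circ$ be $X$ without the interior of $\sigma$. By ($\theta$2) there is $H_0\in\cH(X^\circ)$. The components of $U$ are contractible and $\Omega K$ is path-connected, so $H_0|_U$ and $H$ are homotopic as sections. Extend this homotopy to $X^\circ$, keeping it stationary on $\partial\sigma$. We obtain $H_1\in\cH(X^\circ)$ that agrees with $H$ on $U$ and with $H_0$ on $\partial\sigma$.

The admissible automorphism $\iota(H_0)\iota(H_1)^{-1}$ of $Q|X^\circ$ is the identity over $\partial\sigma$. Extend it by the identity on the cells with carrier $\sigma$. This gives $\beta\in\cG$ with $\beta\,\iota(H)=\iota(H_0)$ over $U$. In the same way we find $\beta'$ for $H'$. Take $\alpha=\beta'^{-1}\beta$.
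\end{proof}

\section{Two extension lemmas for signed measures}\label{sec:ext}

Let $Y$ be a finite simplicial complex. A \emph{system} on $Y$ consists of sets $E(\sigma)$, one for each simplex, with functorial restriction maps to faces. For a subcomplex $U$, let $E(U)$ be the set of compatible choices on the simplices of $U$. The system is \emph{extendable} if every map $E(\sigma)\to E(\partial\sigma)$ is onto. We then fix a right inverse of each of these maps, and call it the \emph{default extension}. The \emph{star} $\st(U)$ is the union of the closed simplices that meet $U$.

\begin{lemma}[Gluing with finite range]\label{lem:glue}
Let $E$ be an extendable system on $Y$, and let $Y_1$ be a subcomplex. Given compatible measures $m_\sigma$ on $E(\sigma)$, for $\sigma\in Y_1$, there is a measure $\Psi$ on $E(Y)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Psi_\sigma=m_\sigma$ for all $\sigma\in Y_1$.
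\item $\Psi_{U\cup U'}=\Psi_U\otimes\Psi_{U'}$ if no simplex meets both of the subcomplexes $U$ and $U'$.
\item $\Psi_U$ depends only on the system, the default extensions and the given measures on $\st(U)$.
\item If $e\in E(Y_1)$ and $m_\sigma=[e|_\sigma]$ for all $\sigma\in Y_1$, then $\Psi_{Y_1}=[e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{configuration} assigns to every simplex $\sigma$ an element $x_\sigma\in E(\sigma)\sqcup\{\circ\}$, with no compatibility condition. We decode it into an element of $E(Y)$ in order of increasing dimension. We keep $x_\sigma$ if it lies in $E(\sigma)$ and extends what has been decoded on $\partial\sigma$. Otherwise we use the default extension. The result on a subcomplex $U$ depends only on the coordinates in $U$, and a configuration that is compatible on $U$ is left unchanged there.

Write the free abelian group on $E(\sigma)\sqcup\{\circ\}$ as $\Z[\circ]\oplus I_\sigma$, where $I_\sigma$ consists of the elements with coefficient sum zero. Make it a commutative ring with unit $[\circ]$ and $I_\sigma^2=0$. The free abelian group on all configurations becomes the ring
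\[
\Lambda=\bigotimes_\sigma\bigl(\Z\oplus I_\sigma\bigr)=\bigoplus_TI_T,\qquad I_T=\bigotimes_{\sigma\in T}I_\sigma ,
\]
where $T$ ranges over sets of simplices. Measures are the elements with constant term one. Taking the marginal on $U$ is the ring homomorphism that kills $I_T$ for all $T\not\subseteq U$.

For $\sigma\in Y_1$, push $m_\sigma$ forward along $e\mapsto(e|_\tau)_{\tau\subseteq\sigma}$ to a measure $\hat m_\sigma$ on the configurations on the faces of $\sigma$. It has a unique factorisation
\[
\hat m_\sigma=\prod_T(1+\chi_T),\qquad\chi_T\in I_T,
\]
over the nonempty sets $T$ of faces of $\sigma$. Indeed, comparing components in $I_T$ determines $\chi_T$ from the $\chi_{T'}$ with $T'\subsetneq T$, and no division is needed. By uniqueness and compatibility, $\chi_T$ does not depend on $\sigma$. It is determined by the given measure on the smallest simplex containing all members of $T$.

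Let $\hat\Psi=\prod_T(1+\chi_T)$, where $T$ now ranges over all nonempty sets of faces of a common simplex of $Y_1$. Let $\Psi$ be its push-forward under decoding. The marginal of $\hat\Psi$ on $U$ is $\prod_{T\subseteq U}(1+\chi_T)$. This gives (a) and~(c). In (b), the subcomplexes are disjoint, and every $T\subseteq U\cup U'$ occurring in the product lies in $U$ or in $U'$. So the product splits. In (d) we have $\chi_{\{\sigma\}}=[e|_\sigma]-[\circ]$, and $\chi_T=0$ for $|T|>1$.
\end{proof}

The next lemma is the only place where the ghost property is used. Let $h:M\to M'$ be a pointed map. For a singular simplex $x:\Delta^n\to M$, let $E(x)$ be the set of homotopies $\Delta^n\times[0,1]\to M'$ that start at $hx$. The \emph{end} of a measure on $E(x)$ is its marginal on $\Delta^n\times\{1\}$.

\begin{lemma}[Cancelling a ghost on one simplex]\label{lem:ghost}
Let $h:M\to M'$ be a ghost, with $M'$ path-connected. There are measures $m(x)$ on $E(x)$, for all singular simplices $x$ of $M$, such that:
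\begin{enumerate}[label=\textup{(\alph*)}]
\item the marginal of $m(x)$ on the $i$-th face is $m(d_ix)$;
\item the end of $m(x)$ is $[*]$;
\item if $x=*$, then $m(x)$ is the point mass at the constant homotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: filling a horn.} Let $x:\Delta^n\to M$ with $n\ge1$, and let $0\le j\le n$. Suppose that we have measures $m_i$ on $E(d_ix)$, for $i\ne j$, that agree on common faces. Suppose also that $e$ is a measure on $(\Sing M')_n$ such that $d_ie$ is the end of $m_i$ for $i\ne j$. We claim that some measure on $E(x)$ has the faces $m_i$ and the end $e$.

By the homotopy extension property, the homotopies on the faces of $\Delta^n$ form an extendable system. Lemma~\ref{lem:glue}(a) gives a measure $m'$ on $E(x)$ with faces $m_i$. Let $e'$ be $e$ minus the end of $m'$. Then $d_ie'=0$ for $i\ne j$.

In a simplicial abelian group, a horn is filled by a universal integer combination of degeneracies of its faces~\cite[Theorem~17.1]{May67}. Subtract this filler from the identity operator. We obtain an operator $\Pi=\sum_\phi p_\phi\,\phi^*$, with $p_\phi\in\Z$ and simplicial maps $\phi:\Delta^n\to\Delta^n$, such that $\Pi e'=e'$ and $d_i\Pi=0$ for $i\ne j$. Applying the last identity to the identity simplex of $\Delta^n$ gives, for the $i$-th facet $F_i$,
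\begin{equation}\label{eq:moore}
\sum_\phi p_\phi\,[\phi|_{F_i}]=0\qquad(i\ne j).
\end{equation}

Let $o$ be the first vertex of $\Delta^n$. For each $y:\Delta^n\to M'$ choose a path from $hx(o)$ to $y(o)$. Define $\lambda(y,\phi)\in E(x)$ as follows. At a point $z$, it first follows the image under $hx$ of the segment from $z$ to $o$, then the chosen path, and then the image under $y$ of the segment from $o$ to $\phi(z)$. It ends at $y\phi$. For fixed $y$, its restriction to $F_i$ depends only on $\phi|_{F_i}$. By~\eqref{eq:moore}, the sum
\[
m'+\sum_ye'(y)\sum_\phi p_\phi\,[\lambda(y,\phi)]
\]
still has the faces $m_i$. Its end is $e$, because $\Pi e'=e'$. This proves the claim.

\emph{Step 2: lifting the null-homotopy.} Measures on $(\Sing M')_n$ correspond bijectively to elements of $\Z[(\Sing M')_n]/\Z[*]$. Since $h$ is a ghost, the Dold--Kan correspondence gives a simplicial homotopy
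\[
\Theta:\Sing M\times\Delta^1\longrightarrow\Z[\Sing M']
\]
from $x\mapsto[hx]$ to $x\mapsto[*]$. Its values are measures, and it equals $[*]$ on the base point.

By induction on $n$, we attach to each $x:\Delta^n\to M$ a compatible family of measures, one for each cell $(\phi,\beta)$ of $\Delta^n\times\Delta^1$. The measure for this cell lives on $E(x\phi)$ and has end $\Theta(x\phi,\beta)$. On $\Delta^n\times\{0\}$ we take point masses at stationary homotopies. On $\partial\Delta^n\times\Delta^1$ we take the measures already attached to the faces of $x$. The prism is obtained from these two parts by filling $n+1$ horns, and Step~1 applies to each of them. For $x=*$ we use the constant homotopy on every cell. Finally, let $m(x)$ be the measure attached to $\Delta^n\times\{1\}$.
\end{proof}

\section{Each ghost doubles the width}\label{sec:double}

A \emph{field} with values in a pointed space $M$ is a measure $\mu$ on the set of continuous maps $W\to M$ such that all maps in its support have the same restriction to $\{t=0\}$. This restriction is its \emph{boundary value}. The field has \emph{type} $(j,\rho,r)$ if it satisfies two conditions.
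\begin{itemize}
\item[(F1)] $\mu_{S\cup S'}=\mu_S\otimes\mu_{S'}$ for all closed sets $S,S'\subseteq W$ at distance greater than $r$.
\item[(F2)] $\mu_S=[*]$ whenever $S\subseteq\{t\ge r\}$ is a union of at most $j$ closed sets of diameter at most $\rho$.
\end{itemize}

\begin{lemma}[Doubling]\label{lem:double}
Let $h:M\to M'$ be a ghost, with $M'$ path-connected. Let $\mu$ be a field in $M$ of type $(j,\rho,r)$ with boundary value $f$, and let $n\ge3$ be an integer with $9/n\le\rho$. Then there is a field $\mu'$ in $M'$ of type
\[
\Bigl(2j+1,\ \frac1{2(D+2)n},\ r+\frac4n\Bigr)
\]
whose boundary value is homotopic to $hf$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/n$ and $\rho'=\varepsilon/(2(D+2))$. We use the standard triangulation of $W$ of mesh $\varepsilon$. Its simplices have diameter at most $\varepsilon$.

\emph{Step 1: a local deformation.} Let $x:W\to M$ be continuous. For a simplex $\sigma$, consider the homotopies $\sigma\times[0,1]\to M'$ that start at $hx|_\sigma$ and are stationary on $\sigma\cap\{t=0\}$. They form an extendable system. Choose its default extensions so that the one on $\sigma$ depends only on $x|_\sigma$. Apply Lemma~\ref{lem:glue} with $Y_1=\{t\ge\varepsilon\}$ and with the measures $m(x|_\sigma)$ of Lemma~\ref{lem:ghost}. Let $\Phi(x)$ be the end of the resulting measure. It is a measure on maps $W\to M'$, all of which equal $hx$ on $\{t=0\}$. The two lemmas give the following properties.
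\begin{enumerate}[label=(\roman*)]
\item $\Phi(x)_\sigma=[*]$ for every simplex $\sigma\subseteq\{t\ge\varepsilon\}$.
\item $\Phi(x)_{U\cup U'}=\Phi(x)_U\otimes\Phi(x)_{U'}$ if no simplex meets both $U$ and $U'$.
\item $\Phi(x)_U$ depends only on $x|_{\st(U)}$.
\item $\Phi(*)_U=[*]$ for $U\subseteq\{t\ge\varepsilon\}$.
\end{enumerate}

\emph{Step 2: moving small sets into simplices.} Let $b_v$ be the barycentric coordinate of the vertex $v$. On a top simplex, with rescaled coordinates $1\ge y_1\ge\dots\ge y_D\ge0$, the barycentric coordinates are $1-y_1,\,y_1-y_2,\dots,y_D$. Hence every $b_v$ is $(2/\varepsilon)$-Lipschitz on $W$. Put $\eta=1/(D+2)$. Let $\kappa(z)$ be the point whose barycentric coordinates are proportional to $\max\{b_v(z)-\eta,0\}$. At every point some $b_v$ exceeds $\eta$, so $\kappa:W\to W$ is well defined and continuous. It maps every simplex into itself.

Let $S$ have diameter at most $\rho'$, and let $z_0\in S$. If $b_v(z)>\eta$ for some $z\in S$, then $b_v(z_0)>\eta-2\rho'/\varepsilon=0$. Thus $\kappa(S)$ lies in the smallest simplex containing $z_0$. We define
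\[
\mu'=\sum_x\mu(x)\,\kappa^*\Phi(x),
\]
where $\kappa^*$ denotes precomposition with $\kappa$. Its boundary value is $hf\circ\kappa|_{\{t=0\}}$, which is homotopic to $hf$.

\emph{Step 3: independence.} For a closed set $S$, let $U_S$ be the union of the simplices that meet $S$. It contains $\kappa(S)$, and $\st(U_S)$ lies within distance $2\varepsilon$ of $S$. If $S$ and $S'$ are at distance greater than $r+4\varepsilon$, then $\st(U_S)$ and $\st(U_{S'})$ are at distance greater than $r$. By (ii), (iii) and (F1) for $\mu$,
\[
\sum_x\mu(x)\,\Phi(x)_{U_S\cup U_{S'}}
=\Bigl(\sum_x\mu(x)\,\Phi(x)_{U_S}\Bigr)\otimes\Bigl(\sum_x\mu(x)\,\Phi(x)_{U_{S'}}\Bigr).
\]
This proves (F1) for $\mu'$.

\emph{Step 4: triviality.} Let $S\subseteq\{t\ge r+4\varepsilon\}$ be a union of $m\le2j+1$ closed sets of diameter at most $\rho'$. By Step~2, $\kappa(S)$ lies in a union of simplices $\sigma_1,\dots,\sigma_m\subseteq\{t\ge r+3\varepsilon\}$. It suffices to prove that
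\[
\sum_x\mu(x)\,\Phi(x)_{\sigma_1\cup\dots\cup\sigma_m}=[*].
\]
Call two distinct indices adjacent if some simplex meets both of the corresponding simplices. By (ii) and~(i), an isolated index contributes a tensor factor $[*]$, whatever $x$ is. So we may replace $\sigma_1\cup\dots\cup\sigma_m$ by the union $U$ over the indices that are not isolated.

Take a maximal matching in the adjacency graph. It has at most $j$ edges, and every index that is not isolated is matched or adjacent to a matched index. Group these indices according to the edges of the matching. Any two points in the stars of the simplices of one group are joined by a chain of at most nine simplices. Thus $\st(U)$ is a union of at most $j$ closed sets of diameter at most $9\varepsilon\le\rho$. It lies in $\{t\ge r\}$, so $\mu_{\st(U)}=[*]$ by (F2). Now (iii) and~(iv) give
\[
\sum_x\mu(x)\,\Phi(x)_U=\Phi(*)_U=[*].\qedhere
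\]
\end{proof}

\begin{proposition}\label{prop:measure}
There is a twist $f$ for which the sets $\cH(U)$ of Section~\ref{sec:local} carry compatible measures $\nu_U$, where $U$ ranges over the subcomplexes of members of $\cB$.
\end{proposition}

\begin{proof}
The point mass at the map $(z,t)\mapsto f_0(z)$ is a field in $M_0$ of type $(0,\rho,0)$, for every $\rho$. Apply Lemma~\ref{lem:double} successively with $(h_1,n_1),\dots,(h_s,n_s)$, and push the result forward along $\omega$. We obtain a field $\mu$ in $\Omega K$ of type
\[
(2^s-1,\ \rho_s,\ r),\qquad r=\sum_{i=1}^s\frac4{n_i}\le\frac5{n_1}.
\]
Its boundary value $f$ is a twist, and we use it to define $\theta$. Recall that $2k+1\le2^s$.

Let $U$ be a subcomplex of a member of $\cB$, and put $S=U\cap W$. By (B2), $S$ is a union of at most $2k$ closed sets of diameter at most $\rho_s\le1/n_1$. So the values of $t$ on $S$ are covered by at most $2k$ intervals of length $1/n_1$. These leave at most $2k+1$ gaps in $(\frac12,1)$. Since
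\[
\frac{2k}{n_1}+(2k+1)\,r<\frac{6\cdot2^s}{n_1}<\frac12 ,
\]
one of the gaps is longer than $r$. It splits $S$ into a lower part $S^-$ and an upper part $S^+\subseteq\{t\ge\frac12\}$, at distance greater than $r$ from each other. By (F1) and~(F2),
\[
\mu_S=\mu_{S^-}\otimes[*].
\]
Consequently every map $x:S\to\Omega K$ in the support of $\mu_S$ equals $*$ on $S\cap\{t=1\}$. It also equals $f$ on $S\cap\{t=0\}$. For such a map define $H_x:U\times[0,1]\to K$ by
\[
H_x(z,\lambda)=x(z)(\lambda)\quad\text{on }S,\qquad
H_x\bigl((z,1+\tau),\lambda\bigr)=f(z)(\tau\lambda)\quad\text{on }U\cap\{1\le t\le2\}.
\]
The two boundary conditions say precisely that these formulas agree at $t=1$ and at $t=2\equiv0$. The homotopy $H_x$ runs from $*$ to $\theta|_U$. Put $\nu_U=\sum_x\mu_S(x)[H_x]$. These measures are compatible, because they all come from marginals of $\mu$ and $x\mapsto H_x$ commutes with restriction.
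\end{proof}

\section{Reducing the degree and removing the colours}\label{sec:graphs}

Fix the twist of Proposition~\ref{prop:measure}. We turn $P$ and $Q$ into graphs by the same procedure, which we describe for $P$.

\paragraph{A coloured graph of degree three.}
For each cell $x$ of $\bar X$, let $J(x)$ consist of $x$, its facets, and the cells that have $x$ as a facet. Fix a linear order on $J(x)$. This set has at least two elements.
\begin{itemize}
\item For each cell $a$ of $P$ take a path with vertices $(a,x')$, for $x'\in J(p(a))$, in the fixed order. The vertex $(a,x')$ has colour $(p(a),x')$ and the same carrier as $a$.
\item Let $x'$ be a facet of $x$, and let $b$ be a cell of $P$ over $x'$. Consider the cells $a$ over $x$ that have $b$ as a facet. Take a vertex $(b,x,w)$ for each prefix $w$ of the address of such a cell. It has colour $(x',x,|w|)$ and the same carrier as $x$. Join these vertices into the binary tree of prefixes. If the tree is nonempty, join its root to $(b,x)$, and join the leaf belonging to $a$ to $(a,x')$.
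\end{itemize}
The resulting graph has maximum degree three and no isolated vertices. The carriers of two adjacent vertices are comparable under inclusion.

A colour-preserving isomorphism between the graphs of $P$ and $Q$ would map paths to paths and trees to trees. It would therefore induce a bijection of cells that commutes with $p$ and with taking facets. Lemma~\ref{lem:noniso} excludes this.

In the other direction, an admissible isomorphism $\varphi$ over $U$ induces a colour-preserving isomorphism of the subgraphs over $U$. It sends $(a,x')$ to $(\varphi a,x')$. It sends $(b,x,w)$ to $(\varphi b,x,\tilde w)$, where $\tilde w$ is the prefix of length $|w|$ of the address of $\varphi a$, for any cell $a$ whose leaf lies below $(b,x,w)$. Admissibility makes this well defined and bijective. The construction respects composition and restriction.

\paragraph{The uncoloured graphs.}
Number the colours $1,2,\dots$, in the same way for both graphs. Replace every edge $vv'$ by a path $v,e,e',v'$. To $e$ attach a new path whose length is the colour of $v$, and identify its far end with a vertex of a new triangle. Do the same for $e'$ and the colour of $v'$. All these new vertices receive the larger of the carriers of $v$ and $v'$. Now forget the colours, and call the resulting graphs $A_k$ and $B_k$. Their maximum degree is three.

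The only triangles are the attached ones. Following the path from a triangle to the next vertex of degree three identifies a vertex $e$ or $e'$, together with the colour that it records. The original vertices, their colours and their edges can thus be recovered. Hence $A_k\not\cong B_k$. Every colour-preserving isomorphism over $U$ extends to the new vertices over $U$, again respecting composition and restriction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have just seen that $A_k\not\cong B_k$, and that the maps $\iota(H)$ and the group $\cG$ act on these graphs. Lemma~\ref{lem:orbit} gives (C1), and Proposition~\ref{prop:measure} gives (C2). By Lemma~\ref{lem:cert}, $A_k\eqZ[k']B_k$ for all $1\le k'\le k$.

It remains to count. We have $D=O(s)$ and $\log N=O(s\log s)$, so $X$ has $N^DD^{O(D)}=2^{O(s^2\log s)}$ cells. One layer multiplies the number of cells by at most $2^{O(D^2)}$ for the subdivision and by at most $2^D$ for the sets $L_y$. There are $\ell=O(s)$ layers. Thus $\bar X$, $P$ and $Q$ have $2^{O(s^3)}$ cells. The size of the graphs is polynomial in this number and in the length $\ell\,2^{D+1}$ of the addresses. Since $s=O(\log k)$, the theorem follows.
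\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Take the largest $k$ with $2^{C(\log k)^3}\le n$. By condition~(2) at the empty map, $A_k$ and $B_k$ have equally many vertices. Add isolated vertices to both until they have $n$ vertices. Give these one fixed carrier, and extend all maps by the identity on them. Lemma~\ref{lem:cert} applies as before, and the graphs remain non-isomorphic.
\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{Why K-theory.}
The argument needs a long composite of ghosts that is essential and lives in low dimension. The degree-two map of a sphere has essential iterates in a fixed dimension, and it vanishes on homology modulo~$2$. It does not vanish on integral homology. This matches the behaviour of the structures over $\Z/2^i$, which are hard for linear algebra over fields~\cite{Lic23} and easy over the integers~\cite{OC22}. Adams's map is a ghost over $\Z$, and each further copy costs only eight dimensions. K-theory certifies that the iterates remain essential. It also has few homotopy groups, which keeps the tower short.

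\paragraph{Size.}
The torus contributes a factor $2^{O(s^2\log s)}$ to the number of cells, and the affine fibres contribute $2^{O(s^2)}$. Only the repeated subdivision reaches $2^{O(s^3)}$. A version of Lemma~\ref{lem:thin} with $n^{O(n)}$ cells would therefore give pairs of size $2^{O(\log^2k\,\log\log k)}$. Polynomial size would require further ideas, since a torus of dimension $\Theta(\log k)$ with sides of length $k$ is already too large.

\paragraph{Algorithmic status.}
Because the degree is at most three, Luks's algorithm~\cite{Luk82} distinguishes $A_k$ from $B_k$ in polynomial time. The cohomological test at any sufficient width takes more than quasi-polynomial time on the graphs of Corollary~\ref{cor:width}. Our proof shows only that the pairs exist: we have not given an efficient way to compute the cocycles $c_i$ or the twist.

\paragraph{Open questions.}
\begin{enumerate}[label=(\arabic*)]
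\item Is width $n^{\Omega(1)}$ necessary? This is the first question of~\cite{Gka26}, and Theorem~\ref{thm:main} answers it only with quasi-polynomial in place of polynomial size.
\item On graphs of bounded degree, does width $n^{o(1)}$ suffice?
\item The fibres of $p$ have at most $2^{O(\log^2k)}$ elements. Are there $\eqZ$-equivalent, non-isomorphic coloured graphs whose colour classes have size polynomial in $k$?
\end{enumerate}

\begin{thebibliography}{CGP26}

\bibitem[Ada66]{Ada66}
J.~F. Adams. On the groups $J(X)$. IV. \emph{Topology} 5 (1966), 21--71.

\bibitem[Aro99]{Aro99}
G.~Arone. A generalization of Snaith-type filtration. \emph{Trans. Amer. Math. Soc.} 351 (1999), 1123--1150.

\bibitem[Bab16]{Bab16}
L.~Babai. Graph isomorphism in quasipolynomial time. In \emph{STOC 2016}, 684--697.

\bibitem[BG17]{BG17}
C.~Berkholz and M.~Grohe. Linear Diophantine equations, group CSPs, and graph isomorphism. In \emph{SODA 2017}, 327--339.

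\bibitem[CFI92]{CFI92}
J.-Y. Cai, M.~F\"urer and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12 (1992), 389--410.

\bibitem[CGP26]{CGP26}
J.~Conneryd, Y.~Ghannane and S.~Pang. Lower bounds for CSP hierarchies through ideal reduction. In \emph{SODA 2026}.

\bibitem[CN25]{CN25}
S.~O. Chan and H.~T. Ng. How random CSPs fool hierarchies: II. In \emph{STOC 2025}.

\bibitem[Gka26]{Gka26}
A.~Gkantzounis. Cohomological $k$-equivalence does not capture graph isomorphism. arXiv:2611.26672, 2026.

\bibitem[Hat02]{Hat02}
A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem[HJ26]{HJ26}
M.~Hajiaghayi and M.~JafariRaviz. Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions. arXiv:2611.01399, 2026.

\bibitem[Kuh18]{Kuh18}
N.~J. Kuhn. Adams filtration and generalized Hurewicz maps for infinite loopspaces. \emph{Invent. Math.} 214 (2018), 957--998. arXiv:1403.7501.

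\bibitem[Lic23]{Lic23}
M.~Lichter. Separating rank logic from polynomial time. \emph{J. ACM} 70(2), 2023. arXiv:2104.12999.

\bibitem[LP25]{LP25}
M.~Lichter and B.~Pago. Limitations of affine integer relaxations for solving constraint satisfaction problems. In \emph{ICALP 2025}. arXiv:2407.09097.

\bibitem[Luk82]{Luk82}
E.~M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. \emph{J. Comput. System Sci.} 25 (1982), 42--65.

\bibitem[May67]{May67}
J.~P. May. \emph{Simplicial Objects in Algebraic Topology}. Van Nostrand, 1967.

\bibitem[\'OC22]{OC22}
A.~\'O~Conghaile. Cohomology in constraint satisfaction and structure isomorphism. In \emph{MFCS 2022}. arXiv:2206.15253.

\bibitem[Wei99]{Wei99}
M.~Weiss. Embeddings from the point of view of immersion theory. I. \emph{Geom. Topol.} 3 (1999), 67--101.

\end{thebibliography}

\end{document}
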